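# Axioms for categories of points and categories of models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A topos with enough points can be reconstructed from the ultrafilter convergence of its points. We solve the converse problem, giving intrinsic axioms for the convergence structures that come from toposes and from Garner's bounded ionads. The decisive axiom says that certain compact Hausdorff spaces, built from the hom-sets, are totally disconnected. We then prove a Urysohn theorem for ultracategories, which constructs ultraproduct-preserving functors to metric spaces. It yields an axiomatisation of the categories of models of continuous first-order theories that mentions no language, elements or metric. We also characterise the image of Makkai's duality for coherent and classical first-order logic.

## 1. Introduction

Garner [Ga] introduced ionads to play, for toposes, the role that spaces play for locales. An ionad is a set $X$ with a left exact comonad on $\mathbf{Set}^X$. It is *bounded* if its category $\mathbf O(X)$ of coalgebras is a Grothendieck topos. Garner also asked for a large version, able to describe the space of all models of a theory. Di Liberti [DL] developed a comonadic one.

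A description by points alone should generalise Barr's theorem [Ba] that topological spaces are the same as sets with a suitable convergence relation for ultrafilters. Half of such a description is known. Makkai [Ma] and Lurie [Lu] reconstruct a coherent theory from its models and their ultraproducts. Saadia [Sa], Hamad [H2] and van Gool–Marquès–Tarantino [GMT] reconstruct any topos with enough points from its *virtual ultracategory* (vu-category) of points. For continuous logic, Albert and Hart [AH] prove conceptual completeness, and Hamad [H1] studies the ultracategories of models.

These results start from a given topos or theory. The other half of the duality is to decide **which abstract structures arise in this way**.

The best previous answer is due to Saadia and Yuksel [SY]. They introduce tautness and vu-retracts. They prove that a vu-category is a class of points of a topos if and only if it is taut, its category of sheaves is locally presentable, and its sheaves separate vu-arrows. The last two conditions are hypotheses about the category one is trying to construct, and [SY] notes the lack of an intrinsic condition implying local presentability. For ultracategories, the discrete and posetal cases are understood [Lu, Ye]. I know of no earlier characterisation of the ultracategories of models of continuous or first-order theories.

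Our results are Theorems A–E in §2.4. They rest on two constructions. The first (§3) builds sheaves from the hom-sets of a vu-category, and also supplies the intrinsic size condition sought in [SY]. The second (§5) builds the sorts of a continuous theory from an abstract ultracategory.

## 2. Definitions and results

We work in ZFC with one universe of small sets. Ultrafilters live on small sets, and "topos" means Grothendieck topos. Theories are small and many-sorted. In continuous logic [BBHU], sorts are nonempty complete metric spaces of diameter at most 1.

### 2.1. Vu-categories

Families indexed by an ultrafilter are taken up to equality almost everywhere (a.e.). A *map* $h:\nu\to\mu$ of ultrafilters is a germ of functions with $h_*\nu=\mu$. Any two maps with common codomain can be completed to a commutative square; see [GMT, §3.1]. We write $\sum_\mu\nu_i$ for the sum ultrafilter on pairs $(i,j)$, and $\mu\otimes\nu$ when all $\nu_i=\nu$.

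A *vu-category* $X$ [Sa, GMT] has a class of objects and small sets of *vu-arrows* $r:x\rightsquigarrow(y_i)_\mu$. Those indexed by the one-point ultrafilter are called *arrows*. There are:

* identity arrows;
* reindexings $r[h]:x\rightsquigarrow(y_{h(j)})_\nu$ along maps $h:\nu\to\mu$;
* composites $(s_i)\cdot r:x\rightsquigarrow(z_{ij})_{\sum_\mu\nu_i}$, for $s_i:y_i\rightsquigarrow(z_{ij})_{\nu_i}$.

Reindexing is functorial, composition is unital and associative, and
$$(s_{h(j)})\cdot r[h]=((s_i)\cdot r)[h\otimes 1],\qquad (s_i[h_i])\cdot r=((s_i)\cdot r)[1\otimes h_i].$$
The *diagonal* $\delta_\mu:x\rightsquigarrow(x)_\mu$ is the reindexed identity. The axioms give
$$(\delta_{\nu_i})\cdot r=r[(i,j)\mapsto i],\qquad (r[u_t])_t\cdot\delta_\omega=r[(t,l)\mapsto u_t(l)].\tag{1}$$
A *vu-functor* preserves this structure. It is an *equivalence* if it is bijective on each set of vu-arrows and essentially surjective.

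In the vu-category $\mathrm{pt}(\mathcal E)$ of points of a topos, vu-arrows are natural transformations $x\Rightarrow\prod_\mu y_i$ of functors $\mathcal E\to\mathbf{Set}$. Here $\prod_\mu$ is the ultraproduct. We write $F(x)$ for the stalk of $F$ at $x$. The same definition makes the points of a bounded ionad $X$ into a vu-category $X^\flat$.

In $\mathrm{Mod}(\mathbb T)$, vu-arrows are homomorphisms $x\to\prod_\mu y_i$ if $\mathbb T$ is coherent, and elementary embeddings if $\mathbb T$ is classical or continuous. For coherent $\mathbb T$ this is $\mathrm{pt}$ of the classifying topos.

A *sheaf* on $X$ is a vu-functor to $\mathbf{Set}$, whose vu-arrows are functions into ultraproducts. We use two results of [Sa, GMT].

* The category $\mathrm{Sh}(X)$ of sheaves is an infinitary pretopos, with finite limits and small colimits computed pointwise.
* **Reconstruction.** If $\mathcal E$ has enough points, and $X$ is $\mathrm{pt}(\mathcal E)$ or a separating set of points, then $\mathcal E\to\mathrm{Sh}(X)$ is an equivalence. The 2-functor $\mathrm{pt}$ is fully faithful on such toposes.

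By an *ultracategory* we mean a vu-category with *universal* vu-arrows $\int_\mu y_i\rightsquigarrow(y_i)_\mu$ for all families. Universality means that composing with them gives bijections
$$\mathrm{Hom}\big(x,(\textstyle\int_{\mu_l}y_{li})_\lambda\big)\cong\mathrm{Hom}\big(x,(y_{li})_{\sum_\lambda\mu_l}\big).$$
This is the strong form of the notion, which every $\mathrm{Mod}(\mathbb T)$ satisfies; compare [AT]. Vu-arrows are then arrows $x\to\int_\mu y_i$. Universality makes $\int_\mu$ a functor. It also gives reindexing arrows $\varepsilon_h:\int_\mu y_i\to\int_\nu y_{h(j)}$ and coherent isomorphisms $\int_\mu\int_{\nu_i}\cong\int_{\sum_\mu\nu_i}$, which we suppress. We write $x^\mu=\int_\mu x$. An *ultrafunctor* to $\mathbf{Set}$ is a sheaf that sends universal vu-arrows to bijections.

### 2.2. The spaces $K(x,y)$

Suppose a small set has operations $\lim_\mu k_i$ that are trivial for the one-point ultrafilter, are invariant under reindexing, and satisfy $\lim_\mu\lim_{\nu_i}=\lim_{\sum_\mu\nu_i}$. By Manes' theorem [Mn], they are the limits of a unique compact Hausdorff topology. The continuous maps between such spaces are those preserving limits.

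Let $x$ be an object and $y=(y_w)_{w\in W}$ a small family of objects. Consider pairs $(g,r)$, where $g$ is a $\nu$-family in $W$ for some $\nu$, and $r:x\rightsquigarrow(y_{g(j)})_\nu$. Identify two pairs if they have a common reindexing $(gu,r[u])$. This is an equivalence relation, by completion of squares. Let **$K(x,y)$** be the collection of classes.

Given $r:x\rightsquigarrow(z_i)_\mu$ and $k_i\in K(z_i,y)$, composing representatives gives a well-defined element $(k_i)\cdot r\in K(x,y)$. We have
$$(k_{u(l)})\cdot r[u]=(k_i)\cdot r,\qquad (k_{ij})\cdot((s_i)\cdot r)=((k_{ij})\cdot s_i)\cdot r.\tag{2}$$
By (1) and (2), the operations $\lim_\mu k_i:=(k_i)\cdot\delta_\mu$ satisfy Manes' conditions. So **$K(x,y)$ is a compact Hausdorff space whenever it is small**.

### 2.3. The axioms

Following [SY], call $x$ a *vu-retract* of $(y_i)_\mu$ if there are $r:x\rightsquigarrow(y_i)_\mu$ and $s_i:y_i\rightsquigarrow(x)_{\nu_i}$ with $(s_i)\cdot r=\delta$. The composites
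$$e_i=(r)_j\cdot s_i:\ y_i\rightsquigarrow(y_k)_{(j,k):\nu_i\otimes\mu}$$
then satisfy
$$(e_k)_{(j,k)}\cdot e_i=e_i[(j,k,l,m)\mapsto(j,m)]\quad\text{for almost all }i,\tag{3}$$
because $(e_k)\cdot r=(r)\cdot\delta$ is a reindexing of $r$. We call any family $(e_i)$ of this shape satisfying (3) a *vu-idempotent*. It *splits* if it comes from a vu-retract in this way.

The axioms for a vu-category are as follows. The first is from [SY].

* **(Taut)** For $h:\nu\to\mu$, reindexing along $h$ is injective. Its image consists of the $r:x\rightsquigarrow(y_{h(j)})_\nu$ such that $r[u]=r[v]$ whenever $hu=hv$.
* **(Gen)** Every $K(x,y)$ is small, and there is a small set $X_0$ of objects such that every object is a vu-retract of a family in $X_0$.
* **(Split)** Every vu-idempotent splits.
* **(Stone)** Every $K(x,y)$ is small and totally disconnected.

For ultracategories we also use the following.

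* **(LS)** For each $x$ there is a small set of vu-arrows $r_t$ out of $x$ such that every vu-arrow out of $x$ has the form $(f_j)\cdot r_t[h]$, where the $f_j$ are arrows.
* **(Frayne)** For every arrow $f:x\to z$ there is an arrow $g:z\to x^\omega$, for some ultrafilter $\omega$, with $gf=\delta$.
* **(Priestley)** Ultrafunctors to $\mathbf{Set}$ are jointly faithful. Moreover, let $F$ be one, and let $a\in F(x)$ and $b\in F(z)$. If every sub-ultrafunctor containing $a$ contains $b$, then some $x\rightsquigarrow(z)_\nu$ sends $a$ to $\delta b$.

Note that (LS) makes every $K(x,y)$ small. Indeed, for a pair $(g,(f_j)\cdot r_t[h])$, the triples $(h(j),g(j),f_j)$ range over a small set. The class of the pair is determined by $t$ and the image ultrafilter on that set.

### 2.4. Results

**Theorem A (Barr's theorem for ionads).** The assignment $X\mapsto X^\flat$ is a 2-equivalence between bounded ionads and vu-categories with a small set of objects satisfying (Taut) and (Stone).

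**Theorem B (toposes).** A vu-category is equivalent to $\mathrm{pt}(\mathcal E)$ for some topos $\mathcal E$ if and only if it satisfies (Taut), (Gen), (Split) and (Stone). Hence the 2-category of these vu-categories is biequivalent to that of toposes with enough points.

**Theorem C (continuous logic).** An ultracategory is equivalent to $\mathrm{Mod}(\mathbb T)$ for some continuous first-order theory $\mathbb T$ if and only if it satisfies (Taut), (Gen), (Split), (LS) and (Frayne).

**Theorem D (Urysohn theorem).** In an ultracategory satisfying (Taut), (LS) and (Frayne), any two distinct parallel arrows are separated by an ultraproduct-preserving functor to complete metric spaces and isometric embeddings.

**Theorem E (the image of Makkai duality).** An ultracategory is equivalent to $\mathrm{Mod}(\mathbb T)$ for some coherent $\mathbb T$ if and only if it satisfies (Taut), (Gen), (Split) and (Priestley). Adding (Frayne) characterises classical first-order theories.

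The hypotheses of Theorems A–D mention no functors to sets or spaces. Theorem E is less intrinsic: like Priestley duality, it assumes a separation property.

*Examples.* Suppose parallel vu-arrows are always equal. Then $K(x,y)$ embeds in $\beta W$, by completion of squares. So (Stone) is automatic, which explains its absence from Barr's theorem.

A compact Hausdorff group $G$ gives a one-object ultracategory. Every hom-set is $G$, reindexing is trivial, and $(g_i)\cdot g=(\lim_\mu g_i)g$. Here $K(x,y)=\beta W\times G$. This ultracategory always satisfies the conditions of Theorem C. It satisfies those of Theorem B exactly when $G$ is profinite.

## 3. Constructing sheaves

In this section all $K(x,y)$ are assumed small. For a small family $y=(y_w)_{w\in W}$, let $C_y(x)$ be the Boolean algebra of clopen subsets of $K(x,y)$.

**Lemma 3.1.** Let $r:x\rightsquigarrow(z_i)_\mu$ and $U\in C_y(x)$. There is a family $(U_i)\in\prod_\mu C_y(z_i)$ such that, for all $u:\lambda\to\mu$ and $k_l\in K(z_{u(l)},y)$,
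$$(k_l)\cdot r[u]\in U\iff k_l\in U_{u(l)}\ \text{ a.e.}\tag{4}$$
The case $u=\mathrm{id}$ determines this family uniquely.

*Proof.* Let $D=\coprod_iK(z_i,y)$, regarded as a discrete set. Let $Z\subseteq\beta D$ be the closed set of ultrafilters lying over $\mu$. For $\zeta\in Z$, with projection $p:\zeta\to\mu$, put
$$\rho(\zeta)=(k)_{(i,k)}\cdot r[p]\in K(x,y).$$
By (2), $(k_l)\cdot r[u]$ is the value of $\rho$ at the image of $\lambda$ under $l\mapsto(u(l),k_l)$. Associativity and the second identity in (1) now give $\lim_\omega\rho(\zeta_t)=\rho(\lim_\omega\zeta_t)$. So $\rho$ is continuous.

The clopen set $\rho^{-1}(U)$ is therefore $Z\cap\beta V$ for some $V=\coprod_iU_i\subseteq D$. These sets $U_i$ satisfy (4).

We claim that almost all $U_i$ are clopen. Otherwise, for almost all $i$ there is a limit $k_i=\lim_{\nu_i}k_{ij}$ such that exactly one of the statements "$k_i\in U_i$" and "$k_{ij}\in U_i$ for almost all $j$" holds. But (1) and (2) give
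$$(k_i)\cdot r=(k_{ij})\cdot((\delta_{\nu_i})\cdot r)=(k_{ij})\cdot r[(i,j)\mapsto i].$$
Applying (4) to both ends gives a contradiction.

For uniqueness, if two families differ a.e., choose $k_i$ in their symmetric differences. ∎

Put $C_y(r)(U)=(U_i)$. This preserves reindexing by (4). It preserves identities, composition and Boolean operations by (2) and uniqueness. Thus **$C_y$ is a sheaf of Boolean algebras**.

Let $1_w\in K(y_w,y)$ be the class of $(w,\mathrm{id})$. For any pair $(g,r)$ we have
$$[g,r]\in U\iff 1_{g(j)}\in C_y(r)(U)_j\ \text{ a.e.}\tag{5}$$

**Lemma 3.2.** Let $F$ be a sheaf and let $S_w\subseteq F(y_w)$ be arbitrary subsets. The formula
$$\chi(a)=\{[g,r]: F(r)(a)_j\in S_{g(j)}\text{ a.e.}\}$$
defines a morphism $\chi:F\to C_y$. For $a\in F(y_w)$, we have $1_w\in\chi(a)$ if and only if $a\in S_w$.

*Proof.* The defining condition is invariant under reindexing. If $F(r)(a)=(a_i)$, functoriality of $F$ shows that $(k_i)\cdot r\in\chi(a)$ exactly when $k_i\in\chi(a_i)$ a.e. Taking $r=\delta$ shows that $\chi(a)$ is clopen. Taking general $r$ shows that $\chi$ is a morphism. The last assertion is immediate. ∎

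**Proposition 3.3.** If $X$ satisfies (Gen), then $\mathrm{Sh}(X)$ is a topos.

*Proof.* First, a subsheaf $F'\subseteq F$ that agrees with $F$ on $X_0$ equals $F$. To see this, exhibit $x$ as a vu-retract $(r,s_i)$ of a family in $X_0$. For $a\in F(x)$, the family $\delta a=F((s_i)\cdot r)(a)$ lies in an ultrapower of $F'(x)$, so $a\in F'(x)$.

Taking intersections, equalisers and kernel pairs, we see that subsheaves and morphisms are determined on $X_0$, and that monomorphisms are detected there. By Giraud's theorem, it remains to find a small generating set.

Let $y^0$ enumerate $X_0$. Choose a representative of each point of each $K(w,y^0)$ with $w\in X_0$. Let $\kappa$ be an infinite cardinal bounding the number of representatives and the sizes of their index sets.

Take a sheaf $F$ and an element of it over $X_0$. Closing up in countably many steps, we find subsets $S_w\subseteq F(w)$, of total size at most $\kappa$, that contain this element and have the following property. For every $a\in S_w$ and every chosen representative $(g,r)$ out of $w$, we have $F(r)(a)_j\in S_{g(j)}$ a.e.

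By Lemma 3.2, the subsheaf $\chi^{-1}(\top)$ has value $S_w$ at $w$. Hence $F$ is a union of subsheaves $F'$ with at most $\kappa$ elements over $X_0$.

For such an $F'$, index a family $y$ by the pairs $(w,a)$ with $w\in X_0$ and $a\in F'(w)$. Put $y_{(w,a)}=w$ and $S_{(w,a)}=\{a\}$. The resulting morphism $F'\to C_y$ is injective on $X_0$, hence monic. Up to renaming indices, these families $y$ form a small set, and each $C_y$ has a small set of subsheaves. These subsheaves generate. ∎

**Proposition 3.4.** Under (Taut) and (Stone), vu-arrows $x\rightsquigarrow(y_i)_\mu$ correspond bijectively to natural transformations $\mathrm{ev}_x\Rightarrow\prod_\mu\mathrm{ev}_{y_i}$ of functors $\mathrm{Sh}(X)\to\mathbf{Set}$.

*Proof.* Regard $y=(y_i)$ as a small family. Suppose $r$ and $r'$ induce the same transformation. By (5), the points $[\mathrm{id},r]$ and $[\mathrm{id},r']$ lie in the same clopen sets, so they are equal by (Stone). Thus $r[u]=r'[u]$ for some $u$, and $r=r'$ by (Taut).

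Now let $\xi$ be a natural transformation. Both functors preserve finite products, so $\xi_{C_y}$ is a Boolean homomorphism. Hence the sets $U$ with $1_i\in\xi_{C_y}(U)_i$ a.e. form an ultrafilter in $C_y(x)$. By compactness, they are the clopen neighbourhoods of some point $[h,r]$, indexed by $\nu$, say.

Apply naturality of $\xi$ to the morphisms of Lemma 3.2. For all sheaves $F$, elements $a\in F(x)$ and subsets $S_i\subseteq F(y_i)$, we obtain
$$F(r)(a)_j\in S_{h(j)}\ \ \nu\text{-a.e.}\iff \xi_F(a)_i\in S_i\ \ \mu\text{-a.e.}$$
Taking $F=1$ gives $h_*\nu=\mu$. Taking $S_i=\{\xi_F(a)_i\}$ gives $F(r)(a)=\xi_F(a)[h]$.

If $hu=hv$, it follows that $r[u]$ and $r[v]$ act alike on all sheaves. They are therefore equal, by the first paragraph. By (Taut), $r=r_0[h]$ for some $r_0$. Reindexing of ultraproducts of sets is injective, so $r_0$ induces $\xi$. ∎

## 4. Proofs of Theorems A and B

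We first check necessity of the axioms, treating continuous logic at the same time where possible.

**Lemma 4.1.** The vu-categories $\mathrm{pt}(\mathcal E)$, and $\mathrm{Mod}(\mathbb T)$ for continuous $\mathbb T$, are taut.

*Proof.* The first case is in [SY], and we adapt the argument. Give sets the discrete metric. Reindexing $\prod_\mu A_i\to\prod_\nu A_{h(j)}$ is an isometric embedding with closed image. Suppose that $a[u]=a[v]$ whenever $hu=hv$.

For each $\epsilon>0$ there is $B\in\nu$ such that $d(a_j,a_{j'})\le\epsilon$ for all $j,j'\in B$ with $h(j)=h(j')$. Otherwise, some ultrafilter contains the set of offending pairs and every $B\times B$, and its two projections contradict the hypothesis.

So $a$ is within $\epsilon$ of the image for every $\epsilon$, and hence lies in it. Applying this to each value of a vu-arrow factors it uniquely through the reindexing map. The factor is natural, or elementary, because reindexing is a natural injection, or an elementary embedding. ∎

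**Lemma 4.2.** The vu-category $\mathrm{pt}(\mathcal E)$ satisfies (Stone).

*Proof.* Fix a small full generating subcategory $\mathcal C\subseteq\mathcal E$ closed under finite limits. For $G\in\mathcal C$ and $a\in G(x)$, send $[g,r]$ to the image of its ultrafilter under $j\mapsto(g(j),r_G(a)_j)$. This defines a limit-preserving map
$$K(x,y)\longrightarrow\prod_{(G,a)}\beta\Big(\coprod_wG(y_w)\Big).$$
The target is a small Stone space, so it suffices to prove injectivity.

Suppose $(g,r)$ and $(g',r')$, indexed by $\nu$ and $\nu'$, have the same image. Consider the sets $B\times B'$, for $B\in\nu$ and $B'\in\nu'$, together with the sets
$$\{(j,j'):g(j)=g'(j'),\ r_G(a)_j=r'_G(a)_{j'}\}.$$
These have the finite intersection property. Indeed, finitely many pairs $(G,a)$ can be replaced by their product. For a single pair, the images of $B$ and $B'$ belong to the same ultrafilter, so they meet.

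Extend these sets to an ultrafilter. The reindexings of $r$ and $r'$ along its projections agree on $\mathcal C$, hence everywhere. ∎

We use the following standard construction. Every point $p$ can be written as $F(p)=\operatorname{colim}_d\mathcal E(G_d,F)$, for a diagram $(G_d)$ in $\mathcal C$ over a codirected poset [SGA4, IV.6.8]. Let $\mu$ be an ultrafilter containing all sets $\{d:d\le d_0\}$. Then
$$\text{points }z_d\text{ and elements }b_d\in G_d(z_d)\text{ determine a vu-arrow }p\rightsquigarrow(z_d)_\mu.\tag{6}$$
It sends the class of $G_{d_0}\to F$ to the family of images of the $b_d$, for $d\le d_0$.

The next lemma is essentially due to [SY].

**Lemma 4.3.** Let $X$ be a class of points and $p$ a point. Suppose every monomorphism that is invertible at all members of $X$ is invertible at $p$. Then $p$ is a vu-retract of a family in $X$.

*Proof.* Write $p$ as above, with canonical elements $a_d\in G_d(p)$. Let $V\subseteq G_d$ be the union of all subobjects whose stalk at $p$ omits $a_d$. Then $a_d\notin V(p)$. So there are $z_d\in X$ and $b_d\in G_d(z_d)\setminus V(z_d)$.

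Write $z_d=\operatorname{colim}_e\mathcal E(H_e,-)$, with compatible maps $H_e\to G_d$ representing $b_d$. None of these maps factors through $V$, so $a_d$ lifts to each $H_e(p)$. By (6) there is $s_d:z_d\rightsquigarrow(p)_{\nu_d}$ sending $b_d$ to $\delta a_d$. By (6) again, the $b_d$ determine $r:p\rightsquigarrow(z_d)_\mu$. Naturality gives $(s_d)\cdot r=\delta$. ∎

**Lemma 4.4.** In $\mathrm{pt}(\mathcal E)$, and in $\mathrm{Mod}(\mathbb T)$ for continuous $\mathbb T$, every vu-idempotent splits. The splitting object is unique up to isomorphism.

*Proof.* Let $Y=\prod_\mu y_i$. In the topos case this is a functor $\mathcal E\to\mathbf{Set}$; we argue at each object of $\mathcal E$, using the discrete metric. The maps $e_i:y_i\to Y^{\nu_i}$ induce $e:Y\to Y^\lambda$, where $\lambda=\sum_\mu\nu_i$. Put
$$\Delta(b)=d(e(b),\delta b),\qquad N=\{b\in Y:\Delta(b)=0\}.$$
Equation (3) says that, for almost all $i$ and every $c\in y_i$,
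$$\lim_j\Delta(e_i(c)_j)=0.$$
Also $\Delta(b)=\lim_i\lim_jd(e_i(b_i)_j,b)$. So for any $b$ and $\gamma>0$ there is $b'$ with $d(b,b')<\Delta(b)+\gamma$ and $\Delta(b')<\gamma$. Iterating with summable errors and using completeness gives $\mathrm{dist}(b,N)\le\Delta(b)$.

Consequently $e_i$ factors through a map $s_i:y_i\to N^{\nu_i}$. Together with the inclusion $r:N\to Y$, this gives a splitting, once we know that $N$ is an object and that these maps are vu-arrows.

In the topos case, $N$ is left exact, being an equaliser of left exact functors. Let $(F_\alpha\to F)$ be jointly epimorphic and let $b\in N(F)$. For some $i$ we have $s_i(b_i)=\delta b$. Lift $b_i$ to some $F_\alpha(y_i)$ and apply $s_i$. This lifts $b$ to $N(F_\alpha)$. So $N$ preserves covers and is a point.

In the continuous case, $N$ is a closed substructure with nonempty sorts. For $b\in Y$, write $e(b)=(b'_l)_\lambda$ with $b'_l\in N$. Since $e$ is elementary, $\psi^Y(a,b)=\lim_\lambda\psi^Y(a,b'_l)$ for each formula $\psi$ and tuple $a$ in $N$. By the Tarski–Vaught test, $N\preceq Y$. Hence $r$ and the $s_i$ are elementary.

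Finally, let $(x,r,s_i)$ be any splitting. Then $r$ is an embedding, since $(s_i)\cdot r=\delta$. Its image lies in $N$, since $er=\delta r$. Every $b\in N$ is a metric limit of elements $r(s_i(b_i)_j)$, and the image of $r$ is closed. Thus $x\cong N$. ∎

**Proof of Theorem B.** The category of points of a topos is accessible, with pointwise filtered colimits [MP]. So every point is a filtered colimit of points from a fixed small set $X_0$, and Lemma 4.3 applies to $X_0$. Lemmas 4.1–4.4 now give necessity.

Conversely, suppose $X$ satisfies the axioms. By Propositions 3.3 and 3.4, $\mathcal E=\mathrm{Sh}(X)$ is a topos and evaluation $X\to\mathrm{pt}(\mathcal E)$ is fully faithful. Its image is separating. By Lemma 4.3, every point $p$ is a vu-retract of a family in $X$. The associated vu-idempotent lies in $X$, and splits there through some $x$. By Lemma 4.4, $p\cong\mathrm{ev}_x$. So $X\simeq\mathrm{pt}(\mathcal E)$, and $\mathcal E$ has enough points. The biequivalence follows from reconstruction. ∎

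**Proof of Theorem A.** The axioms (Taut) and (Stone) pass to full sub-vu-categories, so they hold in $X^\flat$.

Conversely, let $X$ have a small set of objects and satisfy these two axioms. Then (Gen) holds with $X_0=X$. The forgetful functor from the topos $\mathrm{Sh}(X)$ to $\mathbf{Set}^X$ is conservative, left exact and cocontinuous, hence comonadic. This gives a bounded ionad whose vu-category is isomorphic to $X$, by Proposition 3.4.

For a bounded ionad, reconstruction gives an equivalence $\mathbf O(X)\to\mathrm{Sh}(X^\flat)$ over $\mathbf{Set}^X$. It is an isomorphism, since both forgetful functors lift isomorphisms uniquely.

Recall that a map of ionads is a function $f:X\to Y$ with a lifting $f^*:\mathbf O(Y)\to\mathbf O(X)$ of $\mathbf{Set}^f$. A vu-functor yields such a lifting by precomposition on sheaves. A lifting yields a vu-functor by whiskering natural transformations. These constructions are mutually inverse. Finally, a transformation $f^*\Rightarrow g^*$ is precisely a family of arrows $f(x)\to g(x)$ commuting with all vu-arrows, that is, a 2-cell of vu-functors. ∎

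## 5. Proof of the Urysohn theorem

Let $M$ be an ultracategory satisfying (Taut), (LS) and (Frayne). Diagonals are monic by (Taut), so all arrows are monic by (Frayne).

We want a functor for which every element over $\int_\mu z_i$ comes from elements over the $z_i$. We start from a representable functor and repeatedly adjoin the missing elements. Each new layer is scaled towards a cone point, which makes the process converge. Cones play a related role in Ben Yaacov's star sorts [BY].

### 5.1. Type spaces

A *right ultrafunctor* (compare [Lu]) is a functor $P:M\to\mathbf{Set}$ with natural maps $\sigma_\mu:\prod_\mu P(z_i)\to P(\int_\mu z_i)$. These are required to be the identity for the one-point ultrafilter and to satisfy
$$\varepsilon_h\,\sigma_\mu(p_i)=\sigma_\nu(p_{h(j)}),\qquad\sigma_\mu(\sigma_{\nu_i}(p_{ij}))=\sigma_{\sum_\mu\nu_i}(p_{ij}).$$
We abbreviate $P(f)(p)$ to $fp$. Finite products and finite coproducts of right ultrafunctors are formed pointwise.

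A *metric ultrafunctor* is a right ultrafunctor $F$ whose values are nonempty complete metric spaces of diameter at most 1, subject to two conditions. Arrows act by isometric embeddings, and $\sigma$ induces an isometry of the metric ultraproduct $\prod_\mu F(z_i)$ onto $F(\int_\mu z_i)$. This is the meaning of "ultraproduct-preserving" in Theorem D.

Let $S(P)$ be the collection of pairs $(z,p)$ with $p\in P(z)$, modulo the equivalence relation generated by $(z,p)\sim(z',fp)$ for $f:z\to z'$. Then
$$(z,p)\sim(z',p')\iff gp=\delta p'\text{ for some }g:z\to(z')^\omega.\tag{7}$$
Indeed, the relation on the right is contained in $\sim$. It is transitive, by composing $g$ with an ultrapower of the next witness. By (Frayne), it contains the generating relation in both directions.

Taking ultraproducts of the witnesses in (7) shows that $\lim_\mu[z_i,p_i]=[\int_\mu z_i,\sigma(p_i)]$ is well defined. Manes' conditions hold, so $S(P)$ is compact Hausdorff whenever it is small. A continuous function $S(P)\to[0,1]$ is then a function on elements that is invariant under arrows and turns $\sigma$ into limits.

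### 5.2. Free right ultrafunctors

For a small family $y=(y_a)_{a\in A}$, put
$$P_y(z)=\{(k,g):k\in\beta A,\ g:\textstyle\int_ky\to z\}.$$
Define $\sigma_\mu(k_i,g_i)$ to be $k=\lim_\mu k_i$, paired with the composite
$$\textstyle\int_ky\longrightarrow\int_\mu\int_{k_i}y\longrightarrow\int_\mu z_i.$$
The first arrow is reindexing along the projection $\sum_\mu k_i\to k$, and the second is $\int_\mu g_i$. Functoriality and naturality of reindexing make $P_y$ a right ultrafunctor.

We call $P_y$ *free*. It has generators $[a]\in P_y(y_a)$, and $(k,g)=g\,\sigma_k([a])$. Any elements $p_a\in P(y_a)$ of a right ultrafunctor determine a unique morphism $P_y\to P$, namely $(k,g)\mapsto g\,\sigma_k(p_a)$. A subset of $A$ generates a summand of $P_y$, and a coproduct of two free right ultrafunctors is free.

The space $S(P_y\times P_y)$ is small. To see this, put $x=\int_ky$ and $x'=\int_{k'}y$. By (Frayne), every pair $((k,g),(k',g'))$ is equivalent to one in which $g'=\delta:x'\to(x')^\omega$. Its class then depends only on $k$, $k'$ and the class of $g$ in $K(x,(x'))$.

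**Lemma 5.1.** For each free $P$ there are a free $Q$ on a set $A'$, a filter base $\mathcal B$ on $A'$, and a morphism $\pi:R\to P$, with the following property. Here $Q_B$ is the summand generated by $B$, and $R=\bigcap_{B\in\mathcal B}Q_B$.

For every $p\in P(\int_\nu z_j)$ there are $q_j\in Q(z_j)$ with $\sigma(q_j)\in R$ and $\pi\sigma(q_j)=p$. In particular, for each $B\in\mathcal B$, almost all $q_j$ lie in $Q_B$.

*Proof.* Write $P=P_y$ and apply (LS) to each $\int_ky$. We obtain a small set of elements $p_t\in P(w_t)$, for $t\in T$, where $w_t=\int_{\mu_t}y'_{ti}$ and $\mu_t$ lives on a set $I_t$. Every $p\in P(\int_\nu z_j)$ has the form
$$p=(\textstyle\int_\nu f_j)\,\varepsilon_h\,p_t$$
for some $t$, some $h:\nu\to\mu_t$, and arrows $f_j:y'_{t,h(j)}\to z_j$.

Let $A'=\coprod_tI_t$ and $Q=P_{y'}$. Let $\mathcal B$ consist of the sets $\coprod_tB_t$ with every $B_t\in\mu_t$. An ultrafilter contains $\mathcal B$ exactly when it equals $\sum_\omega\mu_t$, where $\omega$ is its image on $T$. Since $\int_{\sum_\omega\mu_t}y'\cong\int_\omega w_t$, the functor $R$ is free on the elements $\sigma_{\mu_t}([t,i])\in Q(w_t)$.

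Let $\pi$ send these generators to the $p_t$. For $p$ as displayed, take $q_j=f_j[t,h(j)]$. Then $\sigma(q_j)=(\int f_j)\varepsilon_h\sigma_{\mu_t}([t,i])$, which lies in $R$ and maps to $p$. ∎

### 5.3. Kernels and cones

A *kernel* on a free $P$ is a symmetric continuous function $\varphi:S(P\times P)\to[0,1]$. The *cone* on $P$ is
$$P^c(z)=\{0\}\sqcup([0,1]\times P(z)).$$
Write its elements as $0$ and $tp$, and identify $p$ with $1p$. Scalars in $[0,1]$ act by multiplication. The cone is a right ultrafunctor, with $\sigma(0)=0$ and $\sigma(t_ip_i)=(\lim t_i)\sigma(p_i)$.

Extend $\varphi$ by $\varphi(tp,sq)=ts\varphi(p,q)$, with value zero if either argument is $0$. On $P^c(z)$ define a pseudometric
$$d(a,b)=\sup\{|\varphi(fa,q)-\varphi(fb,q)|:\ f:z\to z',\ q\in P^c(z')\}.$$
We call $(f,q)$ a *test*. Clearly $d\le1$, $d(ta,tb)=t\,d(a,b)$ and $d(a,ta)\le1-t$.

Every arrow $g:z\to w$ preserves $d$. It cannot increase $d$, since tests at $w$ give tests at $z$. Conversely, choose $h:w\to z^\omega$ with $hg=\delta$. A test $(f,q)$ at $z$ gives the test $(f^\omega h,\delta q)$ at $w$, with the same value.

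Say that $P$ is *$c$-approximable from* a summand $P'$ if, for every family $(z_i)_\mu$ and every $p\in P(\int_\mu z_i)$, there are $a_i\in(P')^c(z_i)$ with $d(p,\sigma(a_i))\le c$. By scaling, $tp$ can then be approximated to within $tc$.

**Lemma 5.2.** Any free $P_1$ with a kernel extends to a chain $P_1\subseteq P_2\subseteq\cdots$ of free right ultrafunctors with compatible kernels, each a summand of the next, with the following property. For all $m\le n$, there is $c_{n,m}<2/m$ such that $P_n$ is $c_{n,m}$-approximable from $P_m$, with respect to the pseudometric $d_n$ of $P_n$.

*Proof.* For $n=1$, take $c_{1,1}=1$ and $a_i=0$.

Suppose $P=P_n$ has been constructed. Take $Q,\mathcal B,R,\pi$ from Lemma 5.1 and put $\theta=n/(n+1)$. Define a morphism
$$\tau:(P\sqcup R)^c\to P^c$$
to be the identity on $P$ and $\theta\pi$ on $R$, extended by scaling.

Membership in $R$ is a closed condition on the ultrafilter coordinate, which arrows do not change. So $S((P\sqcup R)^2)$ is a closed subspace of the compact Hausdorff space $S((P\sqcup Q)^2)$. Extend the continuous function $\varphi(\tau a,\tau b)$ by Tietze's theorem, and symmetrise by averaging. This gives a kernel $\varphi$ on $P\sqcup Q$ extending the old one.

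For $B\in\mathcal B$, let $P^B=P\sqcup Q_B$, with the restricted kernel and its associated pseudometric $d^B$. We shall take $P_{n+1}=P^B$ for a suitable $B$.

Choose an ultrafilter $\mathcal U$ on $\mathcal B$ containing all sets $\{B:B\subseteq B_0\}$ with $B_0\in\mathcal B$. If $a_B,b_B\in(P^B)^c(z_B)$, then $a=\sigma_{\mathcal U}(a_B)$ and $b=\sigma_{\mathcal U}(b_B)$ lie in $(P\sqcup R)^c$. Moreover,
$$\lim_{\mathcal U}d^B(a_B,b_B)\le d_n(\tau a,\tau b).\tag{8}$$
To prove (8), take tests $(f_B,q_B)$ that attain the suprema up to a fixed small error. Put $f=\int_{\mathcal U}f_B$ and $q=\sigma_{\mathcal U}(q_B)$. Then $q$ also lies in $(P\sqcup R)^c$. So the limit of the test values is
$$|\varphi(f\tau a,\tau q)-\varphi(f\tau b,\tau q)|\le d_n(\tau a,\tau b).$$

Now choose constants with
$$c_{n,m}<c_{n+1,m}<\frac2m\quad(m\le n),\qquad \max(\theta c_{n,n},\,1-\theta)<c_{n+1,n+1}<\frac2{n+1}.$$
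Fix $m\le n+1$. We claim that, for $\mathcal U$-almost all $B$, the functor $P^B$ is $c_{n+1,m}$-approximable from $P_m$, where $P_{n+1}$ is read as $P^B$.

Suppose not. For almost all $B$, choose a counterexample $p_B\in P^B(\int_{\mu_B}z_{Bi})$. Then $p=\sigma_{\mathcal U}(p_B)$ is an element of $P\sqcup R$ over $\int_{\sum_{\mathcal U}\mu_B}z_{Bi}$. By (8), we get a contradiction if we find elements $a_{Bi}$ in the permitted cones with
$$d_n(\tau p,\tau\sigma(a_{Bi}))<c_{n+1,m}.$$
There are three cases.

1. If $m\le n$, approximate $\tau p\in P^c$ from $P_m$, using the induction hypothesis. The error is at most $c_{n,m}$.
2. If $m=n+1$ and $p\in R$, approximate $\tau p=\theta\pi(p)$ from $P_n$. The error is at most $\theta c_{n,n}$.
3. If $m=n+1$ and $p\in P$, then almost all $p_B$ lie in $P$. Lemma 5.1 gives $a_{Bi}\in Q_B(z_{Bi})$ with $\sigma_{\mu_B}(a_{Bi})\in R$ and $\pi\sigma_{\mu_B}(a_{Bi})=p_B$. So $\tau\sigma(a_{Bi})=\theta p$, and the error is at most $1-\theta$.

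This proves the claim. Choose one $B$ that works for all $m\le n+1$. ∎

### 5.4. Passing to the limit

Let $f\ne g:x\to z$, and let $P_1=M(x,-)$, which is free on one generator. Arrows are monic, so the class of $(f,f)$ in $S(P_1\times P_1)$ differs from those of $(f,g)$ and $(g,f)$. By the classical Urysohn lemma and symmetrisation, there is a kernel with $\varphi(f,f)=0$ and $\varphi(g,f)=1$.

Apply Lemma 5.2. Put $P_\infty^c=\bigcup_nP_n^c$ and $d=\sup_nd_n$. Arrows preserve $d$. We establish three further properties.

**(i) On $P_n^c$ we have $d_n\le d\le d_n+4/n$.** Let $(h,q)$ be a test from $P_{n'}$, where $n'\ge n$. Approximability for the one-point ultrafilter gives $q'\in P_n^c$ with $d_{n'}(q,q')<2/n$. By symmetry of $\varphi$, replacing $q$ by $q'$ changes each of $\varphi(ha,q)$ and $\varphi(hb,q)$ by less than $2/n$.

**(ii) For every $m$, each $a\in P_\infty^c(\int_\mu z_i)$ is within $3/m$ of some $\sigma(a_i)$ with $a_i\in P_m^c(z_i)$.** Choose $n\ge4m$ with $a\in P_n^c$, and combine Lemma 5.2 with (i).

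**(iii) For $a_i,b_i\in P_m^c(z_i)$ we have $d(\sigma(a_i),\sigma(b_i))=\lim_\mu d(a_i,b_i)$.** Taking ultraproducts of tests proves "$\ge$" for each $d_n$ with $n\ge m$. By (i), it follows for $d$.

For "$\le$", consider a test $(h,q)$ at $w=\int_\mu z_i$. By (Frayne), we may assume that $h$ is the diagonal $w\to w^\omega=\int_{\omega\otimes\mu}z_i$. By (ii), $q$ is within $3/n$ of some $\sigma(q_{ji})$ with $q_{ji}\in P_n^c(z_i)$. So the value of the test is at most
$$\frac6n+\lim_{j}\lim_{i}|\varphi(a_i,q_{ji})-\varphi(b_i,q_{ji})|\le\frac6n+\lim_\mu d(a_i,b_i).$$
Let $n\to\infty$.

Now let $F(w)$ be the metric completion of $(P_\infty^c(w),d)$. By (ii) for the one-point ultrafilter, the families lying in a single $P_m^c$, for some $m$, are dense in $\prod_\mu F(z_i)$. By (iii), $\sigma$ is isometric on these families. By (ii), its image is dense in $F(\int_\mu z_i)$. So it extends to a surjective isometry. The right ultrafunctor identities extend by continuity.

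Thus $F$ is a metric ultrafunctor. The elements $F(f)(\mathrm{id}_x)=f$ and $F(g)(\mathrm{id}_x)=g$ are at distance 1. This proves Theorem D. ∎

## 6. Proofs of Theorems C and E

Ultrafunctors, whether set-valued or metric, act on vu-arrows compatibly with composition and reindexing.

**Lemma 6.1.** In an ultracategory satisfying (Taut) and (Gen), every jointly faithful class of set-valued or metric ultrafunctors has a small jointly faithful subset.

*Proof.* Let $f\ne g:z\to w$. Exhibit $z$ and $w$ as vu-retracts $(r,s_i)$ and $(r',s'_l)$ of families in $X_0$. By (Taut), $r'$ is monic, so $r'f\ne r'g$. For some $i$ we then have $(r'f)\cdot s_i\ne(r'g)\cdot s_i$. Otherwise, composing with $r$ would contradict (Taut). Any ultrafunctor separating this new pair separates $f$ and $g$.

So it suffices to separate distinct parallel vu-arrows from objects of $X_0$ to families in $X_0$. Separation is invariant under reindexing, and up to reindexing these pairs form a small set. Indeed, after reindexing, the first member is $r_t[h]$, where $r_t$ belongs to a small set of representatives for the spaces $K(x,X_0)$ with $x\in X_0$. The map $h$ and the second member then define a point of $K(x,y^t)$, where $y^t$ is the codomain of $r_t$. This point and $t$ determine the pair up to common reindexing. ∎

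For a coherent theory, the *type* of a tuple is the set of coherent formulas it satisfies, and types are ordered by inclusion. For a continuous theory, the type records the values of all formulas, and the order is equality. We use two standard facts.

* **Frayne's lemma.** If $b$ in $N'$ and $a$ in $N$ are tuples, possibly infinite, with $\mathrm{tp}(b)\le\mathrm{tp}(a)$, then some $N'\rightsquigarrow(N)_\nu$ sends $b$ to $\delta a$.
* **Gluing.** Suppose each finite subset $a$ of $N$ has a copy $b_a$, of the same type, in a model $N_a$. Let $\omega$ be an ultrafilter on the finite subsets containing all sets $\{a:a\supseteq a_0\}$. By Łoś's theorem, sending each element to its copies defines $N\rightsquigarrow(N_a)_\omega$. With Frayne's lemma, this exhibits $N$ as a vu-retract of $(N_a)_\omega$.

**Lemma 6.2.** Let $M$ be an ultracategory satisfying (Taut) and (Split). Let $\Phi:M\to\mathrm{Mod}(\mathbb T)$ be a faithful vu-functor preserving ultraproducts, where $\mathbb T$ is the common coherent or continuous theory of the structures $\Phi z$. Suppose that, for finite tuples $a$ in $\Phi x$ and $b$ in $\Phi z$ with $\mathrm{tp}(a)\le\mathrm{tp}(b)$, some $x\rightsquigarrow(z)_\nu$ sends $a$ to $\delta b$. Then $\Phi$ is an equivalence.

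*Proof.* Since $\Phi$ preserves ultraproducts, fullness can be checked on arrows. Let $\alpha:\Phi x\to\Phi z$. For each finite $a$, choose $g_a:x\rightsquigarrow(z)_{\nu_a}$ sending $a$ to $\delta\alpha(a)$. With $\omega$ as above, put $g=(g_a)\cdot\delta_\omega$. Then $\Phi g=\delta\alpha$.

By faithfulness, $g[u]=g[v]$ for all parallel $u,v$. By (Taut), $g=\delta f$ for an arrow $f$. Thus $\Phi f=\alpha$.

Next, every type of a finite tuple $a$ in a model $N$ of $\mathbb T$ is realised in some $\Phi z$. In the coherent case, if $a$ satisfies $\psi$ but not $\psi'$, the sequent $\psi\vdash\psi'$ is not in $\mathbb T$, so it fails in some $\Phi z$. In the continuous case, if $\psi(a)=0$ and $\epsilon>0$, the condition $\inf\psi\ge\epsilon$ fails in some $\Phi z$ for the same reason. In either case, an ultraproduct of these witnesses realises the type.

By gluing, $N$ is a vu-retract of a family in the image of $\Phi$. Its vu-idempotent lifts to $M$ by full faithfulness, and splits there through some $x$. By Lemma 4.4, $N\cong\Phi x$. ∎

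**Proof of Theorem C.** *Sufficiency.* By Theorem D and Lemma 6.1, there is a small jointly faithful set $\mathcal F$ of metric ultrafunctors. Include the one-point functor in $\mathcal F$.

For $F_1,\dots,F_n\in\mathcal F$, with $n\ge0$, the space $S(F_1\times\dots\times F_n)$ is small. Indeed, every object maps to an ultraproduct of members of $X_0$, and $\sigma$ is surjective. So every point of this space is the limit of an ultrafilter on the small set of tuples over $X_0$.

Take a language with sorts $\mathcal F$, and a predicate for every continuous function
$$\psi:S(F_1\times\dots\times F_n)\to[0,1].$$
Each $\psi$ has a modulus of uniform continuity that is independent of the object $z$. Otherwise, an ultraproduct of counterexamples would give two tuples at distance zero with different values of $\psi$.

So each $z$ defines a metric structure $\Phi z=(F(z))_{F\in\mathcal F}$. Arrows induce embeddings, and $\Phi$ preserves ultraproducts.

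These embeddings are elementary, by induction on formulas, simultaneously for all arrows. Only the case $\psi'=\inf_v\psi$ needs an argument. By induction, no arrow increases the value of $\psi'$. Given $f:x\to z$, choose $g$ with $gf=\delta$. Łoś's theorem gives
$$\psi'(a)=\psi'(gfa)\le\psi'(fa)\le\psi'(a).$$

Finally, two tuples of the same type define the same point of $S(F_1\times\dots\times F_n)$, because continuous functions separate its points. So (7) verifies the hypothesis of Lemma 6.2, and $\Phi$ is an equivalence.

*Necessity.* Lemmas 4.1 and 4.4 give (Taut) and (Split), and Frayne's lemma gives (Frayne). Let $\kappa$ be an infinite cardinal bounding the size of the language.

For (LS), let $r:x\to\prod_\nu z_j$. Choose a representative $(r(c)_j)_j$ for each $c\in x$. For each $j$, choose an elementary submodel of $z_j$, of density at most $|x|+\kappa$, containing all the $r(c)_j$.

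Models of this density with an $x$-indexed family of marked elements have a small set $(y_i)_{i\in I}$ of representatives up to isomorphism. Our choices give a function $h$ into $I$, and elementary embeddings $f_j:y_{h(j)}\to z_j$ preserving the marked elements. Put $\mu=h_*\nu$. The marked elements define a map $r_\mu:x\to\prod_\mu y_i$, depending only on $\mu\in\beta I$, with
$$r=(\textstyle\prod_\nu f_j)\,\varepsilon_h\,r_\mu.$$
This equation shows that $r_\mu$ is elementary, and proves (LS).

It follows that all $K(x,y)$ are small. By gluing, every model is a vu-retract of elementary submodels of density at most $\kappa$. So (Gen) holds. ∎

**Proof of Theorem E.** *Sufficiency.* By Lemma 6.1, choose a small jointly faithful set of ultrafunctors to $\mathbf{Set}$, and use them as sorts. Take a relation symbol for each sub-ultrafunctor of each finite product of sorts. This language is small, since subsheaves are determined on $X_0$.

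Evaluation gives a faithful, ultraproduct-preserving vu-functor $\Phi$ to structures. The second clause of (Priestley) verifies the hypothesis of Lemma 6.2.

*Necessity.* Theorem B gives (Taut), (Gen) and (Split). The sorts of $\mathbb T$ are jointly faithful ultrafunctors.

Let $F$, $a\in F(x)$ and $b\in F(z)$ be as in (Priestley). The classifying topos $\mathcal E$ has enough points by Deligne's theorem, so reconstruction lets us regard $F$ as an object of $\mathcal E$. Write $x=\operatorname{colim}_d\mathcal E(G_d,-)$, with the $G_d$ in the coherent syntactic category. Represent $a$ by compatible maps $G_d\to F$.

Each $G_d$ is an ultrafunctor by Łoś's theorem. Ultraproducts preserve images, so the image of $G_d$ in $F$ is a sub-ultrafunctor. It contains $a$, and hence $b$. Lift $b$ to each $G_d(z)$ and apply (6). This gives the required vu-arrow.

*Classical theories.* Morleyisation presents the models and elementary embeddings of a classical theory as the models and homomorphisms of a coherent theory. The axiom (Frayne) holds by Frayne's lemma.

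Conversely, suppose the models of a coherent theory satisfy (Frayne). From $gf=\delta$, every homomorphism $f$ reflects atomic formulas. The induction used for Theorem C then shows that every homomorphism is elementary. So the same axioms, read classically, give the same ultracategory. ∎
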